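\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{remarks}[theorem]{Remarks}

\DeclareMathOperator{\Diff}{Diff}
\DeclareMathOperator{\Emb}{Emb}
\DeclareMathOperator{\Maps}{Maps}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\inte}{int}
\newcommand{\BC}{\mathbb C}
\newcommand{\BR}{\mathbb R}
\newcommand{\BZ}{\mathbb Z}
\newcommand{\mD}{\mathcal D}
\newcommand{\mH}{\mathcal H}
\newcommand{\step}[2]{\vskip 8pt\noindent\emph{Step #1}: #2\vskip 4pt}

\begin{document}

\title{Double Curves and the Light Bulb Theorem for Discs}
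\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of Gabai's theorem on homotopic discs in a 4-manifold with a dual sphere in the boundary, including the later result of Kosanovi\'c and Teichner that the Dax invariant classifies such discs. Both the restriction on the values of the invariant and the realization of all permitted values come from counting the ends of the double curves of a homotopy.
\end{abstract}

\maketitle
\setcounter{section}{-1}

\section{Introduction}

The \emph{light bulb theorem} \cite{Ga1} says that homotopic 2-spheres with a common geometrically dual sphere are isotopic, provided the fundamental group of the ambient 4-manifold has no 2-torsion. Gabai \cite{Ga2} discovered that this fails for discs, and he measured the failure by an invariant with values in a quotient of the group ring. Here we reprove his main theorem without tubing surfaces together, and without having to exhibit any particular disc.

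A case to keep in mind is $V=S^2\times D^2\natural S^1\times B^3$, with the disc $D_0=\mathrm{pt}\times D^2$ and the dual sphere $G=S^2\times\mathrm{pt}\subset\partial V$. Filling in $G$ turns $V$ into $S^1\times B^3$ and moves an arc $u$ of $\partial D_0$ into the interior. There, any disc with boundary $\partial D_0$ is homotopic to $D_0$. Slice the discs of a homotopy into arcs parallel to $u$, and let $d_n$ count the self-crossings of these arcs that enclose a loop of degree $n\neq0$. We will see that the homotopy crosses the corresponding translate of $u$ in the universal cover $\pm(d_n-d_{-n})$ times. Thus the condition $d_n=d_{-n}$ is what singles out the discs that are already homotopic to $D_0$ in $V$.

We recall the invariant and then state the results. Throughout, $\pi=\pi_1(M)$.

\begin{construction}\label{obstruction}
Let $D_0$ be a properly embedded disc in the 4-manifold $M$, and $I_0$ an oriented properly embedded arc in $D_0$. Write $D_0=I\times I$ so that $I_0$ is one of the \emph{leaves} $I\times t$. Let $\Theta'_t$, $0<t<1$, be an ambient isotopy of $\inte(M)$ that carries $I_0$ to the leaf $I\times t$. If the embedded disc $D:I\times I\to M$ agrees with $D_0$ near its boundary, then the arcs $(\Theta'_t)^{-1}D(\cdot,t)$ agree with $I_0$ near their ends, and they equal $I_0$ for $t$ near $0$ or $1$. So they form a loop in the space $\Emb(I,M;I_0)$ of embedded arcs with these ends. Its class is denoted $\phi_{D_0}(D)$.

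This is the isotopy invariant of \cite[Construction 0.2]{Ga2}, with $\Theta'$ making the adjustment of the ends. It depends only on $D_0$, $I_0$ and the direction of $t$. Reversing that direction inverts it, which affects none of our statements. If $D$ is homotopic to $D_0$ rel $\partial$, then $\phi_{D_0}(D)$ lies in the subgroup $\pi_1^D(\Emb(I,M;I_0))$ of loops that contract through maps.
\end{construction}

\begin{theorem}[Dax isomorphism theorem \cite{Da}, \cite{Ga2}]\label{dax}
Counting double points defines a homomorphism $d_3:\pi_3(M)\to\BZ[\pi\setminus1]$, with image $D(I_0)$, and an isomorphism
\[\pi_1^D(\Emb(I,M;I_0))\cong\BZ[\pi\setminus1]/D(I_0).\]
\end{theorem}

The following is \cite[Theorem 0.6]{Ga2}, with injectivity added.

\begin{theorem}\label{main}
Suppose that the properly embedded disc $D_0$ in the compact oriented 4-manifold $M$ has a dual sphere $G\subset\partial M$. Denote by $\mD$ the set of embedded discs homotopic to $D_0$ rel $\partial$, taken up to isotopy rel $\partial$.

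i) When $M$ is simply connected, $[D_0]$ is the only element of $\mD$.

ii) For every $M$, the set $\mD$ has the structure of an abelian group, with zero $[D_0]$, for which
\[\phi_{D_0}:\mD\to\pi_1^D(\Emb(I,M;I_0))\cong\BZ[\pi\setminus1]/D(I_0)\]
is an injective homomorphism. Its image is generated by the elements $g+g^{-1}$, $g\in\pi\setminus 1$, together with the elements of $\pi$ of order two.
\end{theorem}

\begin{remarks}
i) Gabai's proof adapts the tubed surfaces of \cite{Ga1} to reach a normal form for discs, and then evaluates $\phi_{D_0}$ on the resulting generators. Since $\phi_{D_0}$ is injective, only one group structure makes it a homomorphism, so ours is the same as his.

ii) Injectivity is due to Kosanovi\'c and Teichner \cite{KT1}, \cite{KT2}, who classify all discs with the given boundary. Theirs is the closest earlier proof. From it we take the plan of filling in $G$ and applying Cerf's half disc trick \cite[Appendix]{Ce2}, which Budney and Gabai \cite{BG} had outlined for $S^2\times D^2$. Kosanovi\'c and Teichner go on to compute the fundamental group of a space of arcs with normal fields, using Dax's bordism theory, immersion theory and an Euler number splitting. They then identify the discs corresponding to generators as the results of finger moves and Norman tricks, compute the homotopy classes of these discs \cite[Lemma 5.15]{KT2}, and show separately that the invariant is symmetric \cite[Corollary 4.13]{KT2}.

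iii) Our main simplification is Proposition \ref{ends}. It applies to an arbitrary homotopy, and it replaces the last three of these steps by one count of the boundary points of a 1-manifold. The second is that the group of arcs with normal fields need not be computed. It is enough to know that twisting the normal field adds to the disc a multiple of $G$, and that $G$ has infinite order.

iv) Our proof of Theorem \ref{dax} follows the outline of \cite[\S3]{Ga2} and uses Budney's spinning \cite{Bu}. We count in the universal cover, where the invariant is an ordinary intersection number, so the singularities of 3-parameter families play no role. Cha \cite{Ch} gives a homological definition of the count in greater generality. No theorem of the papers mentioned in these remarks is assumed in the proofs.
\end{remarks}

Conventions are fixed in \S1. In \S2 discs are converted to loops of arcs. Theorem \ref{dax} is proved in \S3 and Theorem \ref{main} in \S4. We return to $V$ in \S5.

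\section{Basic Definitions}

All maps are smooth, and 4-manifolds are connected and oriented. A \emph{dual sphere} for $D_0$ is an embedded 2-sphere in $\partial M$ that meets $\partial D_0$ transversely in a single point.

By uniqueness of collars we may require discs, together with their homotopies and isotopies, to agree with $D_0$ near $\partial D_0$. Since the group of diffeomorphisms of $D^2$ fixing the boundary is connected \cite{Sm}, we may take discs to be parametrized. We can therefore delete $\partial M$ and work with maps that agree with a fixed proper embedding outside a compact set. A \emph{family} of such maps has a compact parameter space, and one compact set serves for all its members. Homotopy groups and fibrations are understood in terms of families.

If $L:\BR\to Y$ is a proper embedding in a 4-manifold without boundary, then $\Maps(Y;L)$ denotes the space of maps $\BR\to Y$ equal to $L$ outside a compact set. The subspace of embeddings is $\Emb(Y;L)$, and both are based at $L$. Thus $\Emb(I,M;I_0)$ becomes $\Emb(\inte(M);I_0)$. Compactly supported reparametrizations of $\BR$ form a convex set, and we ignore them.

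Apart from transversality and uniqueness of tubular neighborhoods, our only tool is isotopy extension.

\begin{theorem}[\cite{Pa}, \cite{Ce1}]\label{extension}
Let $Y$ be a manifold without boundary and $N$ a manifold, possibly with boundary. Let $e_{p,r}:N\to Y$, $(p,r)\in I^k\times I$, be a family of proper embeddings, constant outside a compact subset of $N$. Then $e_{p,r}=\Phi_{p,r}\circ e_{p,0}$ for a family of compactly supported diffeomorphisms of $Y$ with $\Phi_{p,0}=\id$. We can take $\Phi_{p,r}=\id$ at those $p$ for which $e_{p,r}$ does not depend on $r$.
\end{theorem}

\section{Half Discs}

In this section we show that a disc is determined by its homotopy class and a loop of lines in a slightly larger manifold.

\begin{construction}\label{model}
After moving $G$ to a parallel copy, we can assume that it has a product neighborhood $G\times J\subset\partial M$ missing $\partial I_0$, where $J$ is a closed interval. Let $D_0'$ be a nearby parallel copy of $D_0$. Identify $G$ with the unit sphere in $\BR^3$ and choose collar coordinates $G\times J\times[0,1)$ so that $D_0$ and $D_0'$ meet the collar in $z\times J\times[0,1)$ and $(-z)\times J\times[0,1)$. Using polar coordinates, glue $\inte(B^3\times J)$ to $\inte(M)$ along $G\times\inte(J)\times(0,1)$. The result is a 4-manifold $X$ without boundary, consisting of $\inte(M)$ and the line $u=0\times\inte(J)$.

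The union $\inte(D_0)\cup u\cup\inte(D_0')$ is a smooth plane, closed in $X$. Choose the product structure on $D_0$ to have $z\times J$ as its bottom side. We can then parametrize the plane by a proper embedding $P:\BR^2\to X$ so that
\[P(\cdot,0)=u,\qquad P(\cdot,1)=I_0,\qquad P(\BR\times(0,\infty))=\inte(D_0),\]
and the lines $P(\cdot,t)$, $t>0$, are the leaves of $D_0$.

Give the plane a closed tubular neighborhood $\BR^2\times B^2$ with coordinates $(s,t,v)$. Let $\chi(v)$ be a bump function supported in $\inte(B^2)$ with $\chi(0)=1$. The flow $\Theta_r$ of the vector field $\chi\,\partial_t$ is defined on $X$ for all time, and
\[\Theta_rP(s,t)=P(s,t+r).\]
Since $u$ has codimension three, $\pi_1(X)=\pi$. Fix a lift $\tilde P$ of $P$ to the universal cover $\tilde X$. It determines lifts, also written with a tilde, of the maps considered below. The universal cover $\tilde M$ of $\inte(M)$ is the complement in $\tilde X$ of the lines $g\tilde u$, $g\in\pi$.
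\end{construction}

\begin{definition}
A \emph{half disc} is an embedding $F:\BR\times[0,\infty)\to X$ equal to $P$ outside a compact set. Its \emph{edge} is $F(\cdot,0)$. Let $\mH$ be the space of half discs and $\mH_u$ the subspace of those with edge $u$. For $F\in\mH_u$ the lines
\[\Theta_{-t}F(\cdot,t),\qquad t\ge0,\]
equal $u$ for $t=0$ and for all large $t$. Denote the class of this loop by $\psi(F)\in\pi_1(\Emb(X;u))$.

A \emph{disc} is a half disc that equals $P$ near its edge. These are the same thing as the embedded discs in $M$ that agree with $D_0$ near the boundary. For a disc $D$ let $c(D)\in H_2(\tilde M)=\pi_2(M)$ be the class of the compact cycle $\tilde D-\tilde D_0$. Then $D$ is homotopic to $D_0$ rel $\partial$ in $M$ exactly when $c(D)=0$. Let $m\in H_2(\tilde M)$ be the class of a meridian sphere of $\tilde u$, that is, of a lift of $G$. This sphere meets the properly embedded surface $\tilde D_0$ once, so $m$ has infinite order.
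\end{definition}

\begin{lemma}[Cerf's trick]\label{cerf}
The map $\psi:\pi_0(\mH_u)\to\pi_1(\Emb(X;u))$ is a bijection.
\end{lemma}

\begin{proof}
By Theorem \ref{extension}, taking the edge is a fibration $\mH\to\Emb(X;u)$ with fiber $\mH_u$. The formula
\[F^r(s,t)=\Theta_{-r}F(s,t+r),\qquad r\geq 0,\]
deforms any family of half discs to $P$ in finite time, and it fixes $P$. So $\mH$ is weakly contractible. The exact sequence of the fibration now gives a bijection $\pi_0(\mH_u)\to\pi_1(\Emb(X;u))$, which sends $F$ to the loop of edges of a path from $F$ to $P$. For the path $F^r$ this loop is $\psi(F)$.
\end{proof}

\begin{proposition}\label{coset}
For each $\gamma\in\pi_1(\Emb(X;u))$, the function $c$ maps the set of isotopy classes of discs $D$ with $\psi(D)=\gamma$ bijectively onto a coset of $\BZ m$.
\end{proposition}

\begin{proof}
For $F\in\mH_u$ let $\nu_F(s)\in S^2$ be the direction of the $(t,v)$ component of $\partial_tF(s,0)$. For large $|s|$ this is the direction of the $t$-axis, so we have a map $\nu:\mH_u\to\Omega S^2$.

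This map is a fibration. Indeed, given a family $F_p$ and a homotopy $\nu_{p,r}$ of $\nu_{F_p}$, choose $R_{p,r}(s)\in SO(3)$ with $R_{p,r}\nu_{p,0}=\nu_{p,r}$, equal to the identity for $r=0$ and for large $|s|$. Rotate the sphere of radius $\rho$ in the normal ball at $u(s)$ by $R_{p,r\kappa(\rho)}(s)$, where $\kappa$ drops from $1$ near $\rho=0$ to $0$ near $\rho=1$. Applied to $F_p$, these ambient isotopies cover the homotopy.

If $\nu_F$ is constant, then the linear interpolation from $F$ to $P$ in the coordinates $(s,t,v)$ is an isotopy on a thin strip along the edge. By Theorem \ref{extension}, $F$ can be moved to a disc within the fiber of $\nu$. The same argument straightens a path in the fiber, keeping its ends fixed if they are discs. So the components of the fiber are the isotopy classes of discs.

Now $\Omega S^2$ is connected, with fundamental group $\pi_2(S^2)=\BZ$. Hence $\BZ$ acts on the isotopy classes of discs, with orbit set $\pi_0(\mH_u)$. By Lemma \ref{cerf}, the classes with $\psi(D)=\gamma$ form exactly one orbit. Suppose that $k\in\BZ$ takes $D$ to $D'$. This means that a path $F_r$ in $\mH_u$ joins $D$ to $D'$ and that $(s,r)\mapsto\nu_{F_r}(s)$ has degree $k$. For small $\epsilon>0$, the restriction of $\tilde F_r$ to $t\ge\epsilon$ is a homotopy in $\tilde M$ whose boundary line sweeps $k$ times over the meridian sphere of $\tilde u$. Therefore $c(D')-c(D)=km$, once $m$ is suitably oriented. Since $m$ has infinite order, the result follows.
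\end{proof}

\section{The Dax Isomorphism Theorem}

In this section $Y$ is any 4-manifold without boundary, $\pi=\pi_1(Y)$, and $L:\BR\to Y$ is a proper embedding. Fix a lift $\tilde L$ to the universal cover. For $f\in\Maps(Y;L)$ let $\tilde f$ be the lift that agrees with $\tilde L$ near $-\infty$.

\begin{definition}\label{count}
A \emph{filling} is a family $A_p\in\Maps(Y;L)$, $p=(t,r)\in I^2$, which equals $L$ near the sides $t=0$, $t=1$ and $r=0$, and is embedded on the side $r=1$. That side is a loop $\partial A$, and the classes $[\partial A]$ make up $\pi_1^D(\Emb(Y;L))$. A \emph{double point} with \emph{label} $g\in\pi$ is a solution of
\[\tilde A_p(s)=g\tilde A_p(s'),\qquad s<s'.\]
In an oriented chart of $Y$ put $\delta=A_p(s)-A_p(s')$. The double point is \emph{transverse} if
\begin{equation}\label{sign}
\det\bigl(A_p'(s),\,A_p'(s'),\,\partial_t\delta,\,\partial_r\delta\bigr)
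\end{equation}
is nonzero, and its \emph{sign} is the sign of this determinant.

For $g\neq1$ the equation has no solution with $s=s'$ or $p\in\partial I^2$. Since $L$ is proper and its lifts are disjoint, the solutions form a compact set, and only finitely many $g$ occur. So the signed number $d_g(A)$ of solutions, counted after a small perturbation, is the intersection number of the map $(s,s',p)\mapsto(\tilde A_p(s),\tilde A_p(s'))$, $s\le s'$, with
\[\Delta_g=\{(gq,q)\}\subset\tilde Y\times\tilde Y.\]
Thus $d(A)=\sum_{g\ne1}d_g(A)\,g$ is invariant under homotopy of fillings and additive under concatenation. Fillings of the constant loop represent $\pi_2(\Maps(Y;L))=\pi_3(Y)$. On them $d$ defines the homomorphism $d_3$, whose image is $D(L)$. These labels and signs are those of \cite[\S3]{Ga2}.
\end{definition}

\begin{theorem}\label{dax two}
There is a homomorphism $\tau:\BZ[\pi\setminus1]\to\pi_1(\Emb(Y;L))$ such that a loop represents $\tau(a)$ if and only if it has a filling $A$ with $d(A)=a$.
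\end{theorem}

In particular $\tau$ has image $\pi_1^D(\Emb(Y;L))$ and kernel $D(L)$, which gives Theorem \ref{dax}.

\begin{proof}
A \emph{crossing chart} for $f\in\Emb(Y;L)$ is an orientation preserving embedding $e:\BR\times\BR\times\BC\to Y$, with coordinates $(x,y,\zeta)$, that meets $f$ exactly in the lines $(x,0,0)$ and $(0,y,1)$. We require $f$ to traverse them in this order, with $x$ and $y$ increasing. The \emph{chord} of $e$ is $e(0,0,[0,1])$. Its \emph{label} is the $g$ for which the lift of the chord starting on $\tilde f$ ends on $g\tilde f$. Thickening a suitable chord shows that every label occurs.

Replace the second line by a \emph{graph} $(v(y),y,w(y))$, where $(v,w)=(0,1)$ for large $|y|$. The result is embedded exactly when $w(0)\ne0$. Graphs with a given $w(0)$ form a convex set, so a loop of embedded graphs is determined up to homotopy by the winding number of $w(0)$ about $0$. If this number is $\pm1$, then the loop bounds a disc of graphs with just one double point. That point is transverse and has the label of $e$. By \eqref{sign} its sign is that of the Jacobian of $w(0)$. The \emph{spin} of $e$ is the loop for which the sign is positive. The inverse loop gives the negative sign.

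\step{1}{Crossing charts for $L$ with the same label $g$ have the same spin, which we call $\tau_g$.}

The spin can be carried out in any neighborhood of the chord, so it depends only on the germ of $e$ along the chord. Its class does not change along a path of crossing charts for $L$.

Let $e,e'$ have the same label. Slide $e$ along $L$ until the chords have the same endpoints. The orientation preserving linear maps of $\BR^4$ that preserve an oriented line form a connected group, so we can further make $e=e'$ near both endpoints. The chords are homotopic rel endpoints, as their labels agree. Take the homotopy fixed near the ends and otherwise generic. In a 4-manifold it is then an isotopy of arcs whose interiors miss $L$. By Theorem \ref{extension}, applied in $Y\setminus L$, we can make the chords coincide.

The two normal framings of the chord now differ by an element of $\pi_1(SO(3))=\BZ/2$. If it is nontrivial, precompose $e$ with the rotation of the $(y,\operatorname{Im}\zeta)$ plane through the angle $\theta\kappa(\operatorname{Re}\zeta)$, where $\kappa=1$ near $0$, $\kappa=0$ near $1$, and $\theta$ runs from $0$ to $2\pi$. This fixes the two lines and the chord, and it changes the framing by the generator. Uniqueness of tubular neighborhoods, relative to the ends of the chord, then makes the germs agree.

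\step{2}{Let $f_r$ be a path in $\Emb(Y;L)$ from $L$ to $f$, and $e$ a crossing chart for $f$ with label $g$. The spin of $e$, based at $L$ using this path, is $\tau_g$. In particular $\tau_g$ is central.}

Write $f_r=\Phi_rL$ by Theorem \ref{extension}. The spins of the charts $\Phi_r\Phi_1^{-1}e$ give a homotopy from the loop in question to the spin of $\Phi_1^{-1}e$. This is a crossing chart for $L$. Its label is $g$, because the lifted isotopy commutes with $\pi$ and takes $\tilde L$ to $\tilde f$. Now apply Step 1. The case $f=L$ gives centrality.

\step{3}{Suppose that $A_p$ is a 2-parameter family in which $A_0$ is an immersion with only one double point, and that this point is transverse, with label $g$ and sign $\sigma$. A small circle about $p=0$, based at $L$ using any path of embeddings, represents $\tau_g^{\sigma}$.}

Let the double point be $A_0(s)=A_0(s')$, $s<s'$. By \eqref{sign} the two tangent vectors are independent. So there is an oriented chart $\BR\times\BR\times\BC$ meeting $A_0$ exactly in the $x$-axis, which contains $A_0(s)$ as its origin, and the $y$-axis, which contains $A_0(s')$. Off a small interval about $s'$, each $A_p$ with $p$ near $0$ is an embedding. Theorem \ref{extension} gives diffeomorphisms $\Phi_p$, with $\Phi_0=\id$, such that $\Phi_p^{-1}A_p=A_0$ off this interval. As $\Phi_p$ is defined over a whole disc of parameters, replacing $A_p$ by $\Phi_p^{-1}A_p$ changes neither the free homotopy class of the circle nor $g$ and $\sigma$.

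Now $A_p$ is obtained from $A_0$ by replacing the $y$-axis with a compactly supported graph $(v_p(y),y,w_p(y))$. Transversality says that $p\mapsto w_p(0)$ is a local diffeomorphism, whose Jacobian has sign $\sigma$. Let $(v,w)$ be the graph at one point of the circle. The change of coordinates
\[(x,y,\zeta)\mapsto\Bigl(x-v(y),\ y,\ \frac{\zeta-w(y)+w(0)}{w(0)}\Bigr)\]
turns our chart into a crossing chart with label $g$. It turns the circle into a loop of graphs with the same winding number as before. So the circle is the $\sigma$th power of a spin, and Step 2 applies.

\step{4}{$\tau_1$ is trivial.}

Take a chart $\BR^2\times\BR^2$ in which $L$ is the line $(k_0(s),0)$, where $k_0(s)=(s,0)$. Let $k_1:\BR\to\BR^2$ be a curl, that is, an immersion with a single transverse crossing, which equals $k_0$ for $|s|\ge1$ and has first coordinate in $(-1,1)$ for $|s|<1$. Choose a compactly supported function $\beta$ with $\beta(s)=s$ on $[-1,1]$, and put
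\[f_{b,w}(s)=\bigl((1-b)k_0(s)+bk_1(s),\ \beta(s)w\bigr),\qquad b\in I,\ w\in B^2.\]
This is an embedding if $w\neq0$ or $b=0$. The disc $b=1$ has just one double point, which is transverse and has label $1$. By Step 3 its boundary represents $\tau_1^{\pm1}$. That boundary contracts through embeddings: first let $b$ go to $0$, and then $w$.

\step{5}{Conclusion.}

By Step 2, $g\mapsto\tau_g$ extends to a homomorphism $\tau$. Let $A$ be a filling, perturbed rel boundary to be generic. The vanishing of $A_p'(s)$ is four conditions on three variables. A triple point, or two double points at the same $p$, is eight conditions on at most six variables. So neither occurs, and $A_p$ is embedded except at finitely many $p$, each of which is as in Step 3. The loop $\partial A$ is a product of based circles about these points. By Steps 3 and 4, $[\partial A]=\tau(d(A))$.

Conversely, given $a$, concatenating discs of graphs produces a filling $A$ with $d(A)=a$. Any loop representing $\tau(a)$ is homotopic to $\partial A$ through loops of embeddings. Appending that homotopy to $A$ adds no double points.
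\end{proof}

\section{From Paths to Discs}

We return to $M$ and $X$. Write $\tau_M$ and $\tau_X$ for the homomorphisms that Theorem \ref{dax two} associates to $(\inte(M),I_0)$ and $(X,u)$. Call $a=\sum a_gg$ \emph{symmetric} if $a_g=a_{g^{-1}}$ for all $g$.

\begin{definition}
A \emph{homotopy to} the disc $D$ is a family of maps $H_r:\BR\times[0,\infty)\to X$, equal to $P$ outside a compact set $K\subset\BR\times(0,\infty)$, with $H_r=P$ for $r$ near $0$ and $H_1=D$. It \emph{lies in $M$} if $H_r(s,t)\notin u$ for all $t>0$. For $g\neq1$ let $d_g(H)$ be the number of solutions of
\[\tilde H_r(s,t)=g\tilde H_r(s',t),\qquad s<s',\]
counted with the signs \eqref{sign}, and put $d(H)=\sum_{g\neq1}d_g(H)\,g$.
\end{definition}

The formula $A_{t,r}=\Theta_{-t}H_r(\cdot,t)$, with $t$ in a long interval, matches the homotopies to $D$ with the fillings of the loop that defines $\psi(D)$. It preserves labels and signs, since $\Theta$ lifts to a flow commuting with $\pi$. So Theorem \ref{dax two} gives
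\begin{equation}\label{inX}
\psi(D)=\tau_X(a)\iff d(H)=a\text{ for some homotopy $H$ to $D$}.
\end{equation}
The flow of $t\chi\,\partial_t$ preserves $\inte(M)$ and carries $I_0$ through the leaves of $D_0$, so it can serve as $\Theta'$ in Construction \ref{obstruction}. The same argument then gives
\begin{equation}\label{inM}
\phi_{D_0}(D)=\tau_M(a)\iff d(H)=a\text{ for some such $H$ lying in $M$}.
\end{equation}

\begin{lemma}\label{kernels}
The homomorphisms $\tau_X$ and $\tau_M$ have the same kernel.
\end{lemma}

\begin{proof}
By \eqref{inX} and \eqref{inM} with $D=D_0$, it suffices to replace a homotopy $H$ from $D_0$ to itself by one that lies in $M$ and has the same $d$. Extend each $H_r$ by $P$ to all of $\BR^2$, and put
\[H'_r(s,t)=\Theta_TH_r(s,t-T).\]
This is again a homotopy from $D_0$ to itself, and $d(H')=d(H)$. It lies in $M$ as soon as the compact set $H(K\times I)$ misses $\Theta_{-T}(u)=P(\cdot,-T)$. Since $P$ is proper, this holds for large $T$.
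\end{proof}

The next result is the heart of the proof. It compares the crossings of $H$ within leaves to the crossings of $H$ with $u$.

\begin{proposition}\label{ends}
Let $H$ be a homotopy to the disc $D$, and let $n_g$ be the intersection number of $\tilde H|_{t>0}$ with the line $g^{-1}\tilde u$. Then
\[n_g=\pm\bigl(d_g(H)-d_{g^{-1}}(H)\bigr)\qquad\text{for all }g\neq1.\]
Consequently:

i) if $H$ lies in $M$, then $d(H)$ is symmetric;

ii) if $d(H)$ is symmetric, then $c(D)\in\BZ m$.
\end{proposition}

\begin{proof}
Fix $g\neq1$. On the 5-manifold with corners
\[W=\{(s,s',t,t',r)\mid 0\le t\le t',\ 0\le r\le1\}\]
consider the map $(\tilde H_r(s,t),\tilde H_r(s',t'))$ to $\tilde X\times\tilde X$. Let $Z$ be the preimage of $\Delta_g$. Generically $Z$ is a union of double curves of $H$, cut off where the two points reach the same leaf.

The set $Z$ is compact. Indeed, $\tilde P$ is disjoint from $g\tilde P$, so one of the points $(s,t)$, $(s',t')$ lies in $K$. The other then lies in the compact set $K\cup P^{-1}(H(K\times I))$. It follows that $\partial W$ has intersection number zero with $\Delta_g$. Moreover $Z$ misses the faces $r=0$ and $r=1$, since $H_0$ and $H_1$ are embeddings, and it misses the corner $t=t'=0$, since $u$ is an embedding. So the contributions of the two remaining faces cancel.

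On the face $t=0$ the equation is $\tilde u(s)=g\tilde H_r(s',t')$. This face contributes $\pm n_g$.

On the face $t=t'$ the equation is $\tilde H_r(s,t)=g\tilde H_r(s',t)$, and the local signs are given by \eqref{sign}, up to one overall sign. There are no solutions with $s=s'$. Those with $s<s'$ contribute $d_g(H)$. Exchanging $s$ and $s'$ turns those with $s>s'$ into the double points with label $g^{-1}$. The exchange swaps the first two columns of \eqref{sign} and negates the last two, so it reverses the sign. These solutions therefore contribute $-d_{g^{-1}}(H)$, and the formula is proved.

If $H$ lies in $M$, then every $n_g$ is zero, which gives i). For ii), take $K$ to be a rectangle and view $\tilde H|_{K\times I}$ as a 3-chain with boundary $\pm(\tilde D-\tilde D_0)$. Make it transverse to the lifts of $u$ and delete a small ball about each intersection point. What remains lies in $\tilde M$ and shows that $c(D)=\pm\sum_g n_g\,g^{-1}m$. If $d(H)$ is symmetric, only the term $g=1$ survives.
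\end{proof}

\noindent\emph{Proof of Theorem \ref{main}}. Let $[D]\in\mD$, and choose a homotopy $H$ to $D$ that lies in $M$. By \eqref{inX} and \eqref{inM}, $\psi(D)=\tau_X(d(H))$ and $\phi_{D_0}(D)=\tau_M(d(H))$. So by Lemma \ref{kernels}, for all $[D]\in\mD$ and $a\in\BZ[\pi\setminus1]$,
\begin{equation}\label{same}
\phi_{D_0}(D)=\tau_M(a)\iff\psi(D)=\tau_X(a).
\end{equation}
By Proposition \ref{ends} i), $d(H)$ is symmetric. Hence $\phi_{D_0}(\mD)\subset\tau_M(S)$, where $S$ is the subgroup of symmetric elements.

Conversely, let $a\in S$. By Proposition \ref{coset} some disc $D$ has $\psi(D)=\tau_X(a)$, and by \eqref{inX} some homotopy $H$ to $D$ has $d(H)=a$. Proposition \ref{ends} ii) gives $c(D)\in\BZ m$. So the coset in Proposition \ref{coset} is $\BZ m$ itself, and exactly one isotopy class of discs has both $\psi=\tau_X(a)$ and $c=0$. By \eqref{same}, exactly one element of $\mD$ has $\phi_{D_0}=\tau_M(a)$.

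Thus $\phi_{D_0}$ is a bijection from $\mD$ to the abelian group $\tau_M(S)$, and it takes $[D_0]$ to zero. Transport the group structure to $\mD$. Since $S$ is generated by the elements $g+g^{-1}$ and the elements of order two, this proves ii). If $\pi=1$, then $S=0$, which proves i).\qed

\section{An Application and a Question}

We recover the existence of homotopic, non isotopic discs in the example of the introduction \cite{Ga2}, in the sharp form of \cite{KT2}.

\begin{corollary}
Let $M=S^2\times D^2\natural S^1\times B^3$ and $D_0=\mathrm{pt}\times D^2$, and let $g$ generate $\pi$. Then $\phi_{D_0}$ identifies $\mD$ with the free abelian group on the elements $g^n+g^{-n}$, $n\geq1$.
\end{corollary}

\begin{proof}
Up to homotopy $X$ is $M$ with a 3-cell attached along $G$, hence a circle. So $\pi_3(X)=0$ and $\tau_X$ is injective. By Lemma \ref{kernels}, $D(I_0)=0$. Now apply Theorem \ref{main}.
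\end{proof}

The hypothesis $G\subset\partial M$ was needed only for Construction \ref{model}. For dual spheres in the interior, see the partial results of Schwartz \cite{Sch} and the problem raised in \cite[\S1]{KT2}.

\begin{question}
Is there a version of Propositions \ref{coset} and \ref{ends} for discs whose common dual sphere lies in the interior of $M$?
\end{question}

\end{document}
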